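\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\npath}{n_{\rm paths}}
\newcommand{\topic}[1]{\medskip\noindent\textsc{#1.}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\title{A short proof of the uniqueness of the infinite noodle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\slshape\bfseries Abstract.}
Curien, Kozma, Sidoravicius and Tournier showed that two independent uniform
non-crossing perfect matchings of $\Z$ form at most one infinite path. We give
a short, self-contained proof. Once every second edge of $\Z$ is added to the
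graph, the ordinary Burton--Keane argument applies, and a parity count carries
the conclusion back to the paths.\par}

\section{Introduction}

The model is built from a pair $\omega=(\omega^+,\omega^-)$ of independent
sequences of i.i.d.\ uniform signs, indexed by $\Z$. Read $+1$ and $-1$ as
opening and closing parentheses: a site $x$ with $\omega^+_x=+1$ is joined by an
\emph{upper arc} to the first $y>x$ such that $\omega^+_x+\dots+\omega^+_y=0$,
and $\omega^-$ defines \emph{lower arcs} in the same way. Since simple random
walk is recurrent, each family of arcs is almost surely a non-crossing perfect
matching of $\Z$, and we only consider configurations $\omega$ for which this
holds. Conversely, any non-crossing perfect matching of $\Z$ arises in this way,
by writing $+1$ at its left endpoints and $-1$ at its right endpoints. Let $G$
be the multigraph on $\Z$ formed by all the arcs. Its clusters are cycles or
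bi-infinite paths, and $\npath$ denotes the number of the latter.

\begin{theorem}[Curien, Kozma, Sidoravicius, Tournier \cite{CKST}]\label{thm}
The number $\npath$ is almost surely equal to a constant, and this constant is
$0$ or $1$.
\end{theorem}

The constant is conjectured in \cite{CKST} to be $0$, and we do not settle
this. Our purpose is a simpler proof of Theorem~\ref{thm}. We first describe
what it owes to earlier work.

\topic{Meandric systems}
The graph $G$ is the local limit of large uniform meandric systems \cite{FT};
see also the lecture notes \cite{The}. The proof of Theorem~\ref{thm} in
\cite{CKST} works with the paths themselves, whose number a local rewiring
cannot change. It realises arbitrary non-crossing pairings of the arcs leaving
an interval, builds a special kind of trifurcation by a case analysis, counts
these trifurcations by planar topology, and excludes $\npath=2$ by a further
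argument on several scales. These four steps are not needed below. We do keep
three ideas from \cite{CKST}: intervals have small boundary, a modification
should preserve the arcs that leave the interval, and the Burton--Keane argument
should be aimed at the space between the paths.

\topic{Percolation}
Borga, Gwynne and Park \cite{BGP} observed that a meandric system is equivalent
to a percolation-type model on a random planar map; see also \cite{Wei}. The
graphs $G_0$ and $G_1$ below encode the two colours of such a model. Deducing
that an interface is unique from uniqueness for both colours is a familiar step
for planar lattice models, see e.g.\ \cite{GL}. Section~\ref{sec:trif} is the
classical argument of Newman and Schulman \cite{NS} and Burton and Keane
\cite{BK}, which was extended to long-range models in \cite{GKN}. What we add is
the rewiring of Lemma~\ref{lem:rewire}, which makes that argument available
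here, and its combination with Lemma~\ref{lem:parity}. No result from the papers
above is used without proof.

\topic{Proof sketch}
Call a pair $\{x,x+1\}$ a \emph{link}, even or odd according to the parity of
$x$, and set
\[
G_0=G\cup\{\text{even links}\},\qquad G_1=G\cup\{\text{odd links}\}.
\]
Unlike those of $G$, the infinite clusters of $G_0$ can be merged locally: it is
enough to push the upper arcs leaving an interval to its left end and the lower
ones to its right end (\S\ref{sec:local}). Hence $G_0$, and likewise $G_1$, has
at most one infinite cluster (\S\ref{sec:trif}). Finally, two sites that are
connected both in $G_0$ and in $G_1$ are connected in $G$
(\S\ref{sec:parity}).

\section{Local configurations}\label{sec:local}

A \emph{box} is a finite interval of $\Z$ whose first site is odd and whose last
site is even. For a box $I$, let $\partial I$ be the set of arcs with exactly
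one endpoint in $I$, and let $G_0\setminus I$ be the subgraph of $G_0$ induced
on $\Z\setminus I$. We say that $I$ is \emph{connected} if the subgraph of $G_0$
induced on $I$ is connected.

\begin{lemma}\label{lem:boundary}
We have $\E|\partial I|=o(|I|)$ as $|I|\to\infty$.
\end{lemma}

\begin{proof}
Let $L$ be the length of the upper arc at $0$, which is almost surely finite. A
site of $I$ at distance $d$ from $\Z\setminus I$ has its upper arc in
$\partial I$ with probability at most $\prob(L\ge d)$, and the same holds for
its lower arc. Thus
$\E|\partial I|\le4\sum_{d=1}^{|I|}\prob(L\ge d)=o(|I|)$.
\end{proof}

The next lemma is the only modification that we shall need.

\begin{lemma}\label{lem:rewire}
Let $I$ be a box. To each configuration $\omega$ with $|\partial I|\le|I|$ one
can associate a configuration $\omega'$, equal to $\omega$ outside $I$, such
that
\begin{enumerate}
\item[(i)] $I$ is connected for $\omega'$;
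\item[(ii)] the graph $G_0\setminus I$, and the set of its sites that are
adjacent to $I$ in $G_0$, are the same for $\omega$ and for $\omega'$.
\end{enumerate}
Moreover, if $A\subset\{|\partial I|\le|I|\}$ has positive probability, then so
has $\{\omega':\omega\in A\}$.
\end{lemma}

\begin{proof}
After an even translation, $I=\{1,\dots,2n\}$. Let $\partial I$ consist of $u$
upper and $v$ lower arcs. The other $2n-u$ sites of $I$ are paired by upper
arcs, so $u$ is even, and so is $v$ for the same reason.

Erase all arcs with both endpoints in $I$. Keeping their order, slide the inner
endpoints of the $u$ upper arcs of $\partial I$ to the first $u$ sites of $I$,
and those of the $v$ lower arcs to the last $v$ sites. Then fill the vacant
places with
\[
\text{upper arcs }\{2k-1,2k\},\ \ u<2k\le2n,\qquad
\text{lower arcs }\{2k-1,2k\},\ \ 0<2k\le2n-v
\]
(see Figure~\ref{fig}). Sliding preserves the order of the endpoints, and an arc
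between neighbours crosses nothing, so we again have two non-crossing perfect
matchings. Let $\omega'$ be the configuration that encodes them. A site outside
$I$ keeps its partner, unless that partner was in $I$ and has moved within $I$.
This gives (ii), and shows that $\omega'=\omega$ outside $I$. Since $u\le2n-v$,
every pair $\{2k-1,2k\}\subset I$ is now an arc on at least one side. The pairs
$\{2k,2k+1\}$ are even links, so (i) holds.

For the last claim, there are finitely many configurations on $I$, so we can fix
two of them, $\eta$ and $\eta'$, such that
$A\cap\{\omega_{|I}=\eta,\ \omega'_{|I}=\eta'\}$ has positive probability. As
$\omega_{|I}$ is uniform and independent of the other signs, replacing $\eta$ by
$\eta'$ maps this event to one of equal probability.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6]
\foreach \s in {0,12}{
  \begin{scope}[xshift=\s cm]
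    \draw[dotted] (.5,-2.2) rectangle (8.5,2.2);
    \foreach \x in {0,2,4,6,8}{\draw[line width=2pt,gray] (\x,0)--++(1,0);}
    \foreach \x in {1,...,8}{\fill (\x,0) circle (3.5pt);}
    \draw[rounded corners=5pt] (6,0)--(6,-1.8)--(0,-1.8);
    \draw[rounded corners=5pt] (7,0)--(7,-1.8)--(9,-1.8);
    \draw[rounded corners=5pt] (8,0)--(8,-1)--(9,-1);
  \end{scope}}
\draw (1,0) arc (180:0:.5);
\draw (5,0) arc (180:0:1.5);
\draw (6,0) arc (180:0:.5);
\draw (2,0) arc (180:360:1.5);
\draw (3,0) arc (180:360:.5);
\draw[rounded corners=5pt] (3,0)--(3,1.2)--(0,1.2);
\draw[rounded corners=5pt] (4,0)--(4,1.8)--(9,1.8);
\draw[rounded corners=5pt] (1,0)--(1,-1)--(0,-1);
\draw[->,thick] (9.8,0)--(11.2,0);
\begin{scope}[xshift=12cm]
  \foreach \x in {3,5,7}{\draw (\x,0) arc (180:0:.5);}
  \foreach \x in {1,3}{\draw (\x,0) arc (180:360:.5);}
  \draw[rounded corners=5pt] (1,0)--(1,1.2)--(0,1.2);
  \draw[rounded corners=5pt] (2,0)--(2,1.8)--(9,1.8);
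  \draw[rounded corners=5pt] (5,0)--(5,-1)--(0,-1);
\end{scope}
\end{tikzpicture}
\caption{From $\omega$ to $\omega'$, with $2n=8$, $u=2$ and $v=4$. The even
links are drawn in grey.}
\label{fig}
\end{figure}

\section{Trifurcations in \texorpdfstring{$G_0$}{G0}}\label{sec:trif}

The aim of this section is uniqueness for the graph $G_0$.

\begin{definition}
A box $I$ is a \textbf{trifurcation} if it is connected and is adjacent in $G_0$
to at least three infinite clusters of $G_0\setminus I$.
\end{definition}

\begin{lemma}\label{lem:count}
A box $\Lambda$ contains at most $|\partial\Lambda|+2$ pairwise disjoint
trifurcations.
\end{lemma}

\begin{proof}
Call \emph{exit} a site outside $\Lambda$ that is adjacent to $\Lambda$ in
$G_0$. Two links leave $\Lambda$, so there are at most $|\partial\Lambda|+2$
exits. Fix a family of disjoint trifurcations in $\Lambda$. Let $H$ be the
finite graph formed by the edges of $G_0$ that meet $\Lambda$, with each box of
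the family contracted to one vertex. Let $F$ be a minimal subgraph of $H$ that
connects the same pairs of exits as $H$ does. By minimality, $F$ is a forest and
all its leaves are exits.

Let $t$ be the vertex obtained from a box $I$ of the family. Starting from $I$,
walk in each of three adjacent infinite clusters of $G_0\setminus I$ until first
outside $\Lambda$. This gives three exits connected to $t$ in $H$. No two of
them are connected in $H\setminus\{t\}$: the other contracted boxes being
connected, they would then be connected in $G_0\setminus I$. So these three
exits are connected in $F$ and pairwise disconnected in $F\setminus\{t\}$, and
$t$ has degree at least $3$ in $F$. The lemma follows, since a finite forest has
at least as many leaves as vertices of degree $3$ or more.
\end{proof}

\begin{lemma}\label{lem:unique}
Almost surely, each of $G_0$ and $G_1$ has at most one infinite cluster.
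\end{lemma}

\begin{proof}
Translation by $1$ exchanges the laws of $G_0$ and $G_1$, so we only treat
$G_0$. Its number $K\in\{0,1,\dots,\infty\}$ of infinite clusters is invariant
under translation by $2$, hence almost surely constant by ergodicity. Suppose
that $K\ge2$. For a box $I$, consider the event
\[
A=\big\{|\partial I|\le|I|\text{, and $I$ meets at least $\min(K,3)$ infinite
clusters of $G_0$}\big\}.
\]
By Lemma~\ref{lem:boundary} and Markov's inequality, $\prob(A)\to1$ as $I$
increases to $\Z$. Fix $I$ with $\prob(A)>0$, and apply Lemma~\ref{lem:rewire}
to $\omega\in A$. By (i) and (ii), passing to $\omega'$ merges all the clusters
of $G_0$ that meet $I$ and leaves the others unchanged.

If $K=2$, we obtain a single infinite cluster with positive probability, which
contradicts the constancy of $K$.

If $K\ge3$, then for $\omega$ three infinite clusters meet $I$. As degrees are
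finite, each of them contains an infinite cluster of $G_0\setminus I$ adjacent
to $I$. By (i) and (ii), $I$ is a trifurcation for $\omega'$. Hence $I$ is a
trifurcation with some probability $p>0$, and so is each of the disjoint boxes
$I+j|I|$, $1\le j\le m$, because $|I|$ is even. If $\Lambda_m$ is their union,
Lemmas~\ref{lem:count} and~\ref{lem:boundary} give
\[
pm\le\E|\partial\Lambda_m|+2=o(m),
\]
which is false for large $m$.
\end{proof}

\section{\texorpdfstring{$\npath\le1$}{At most one path}}\label{sec:parity}

It remains to return from $G_0$ and $G_1$ to $G$. This step is deterministic.

\begin{lemma}\label{lem:parity}
Two sites that are connected both in $G_0$ and in $G_1$ are connected in $G$.
\end{lemma}

\begin{proof}
Let $\Cr$ be the cluster in $G$ of the first site. Label the links by elements
of $\Z/2\Z$ so that, moving along $\Z$, the label changes exactly when one
passes a site of $\Cr$. (In a drawing, the label tells on which side of $\Cr$
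the link lies.) Each site $x$ belongs to one even and one odd link; call their
labels $h_0(x)$ and $h_1(x)$. By construction,
\begin{equation}\label{eq:sum}
h_0+h_1=\indic_{\Cr}\pmod 2.
\end{equation}
It is therefore enough to show that $h_i$ is constant on the clusters of $G_i$,
for $i=0,1$.

By definition $h_i$ agrees at the two ends of a link of $G_i$. Consider now an
arc $\{x,y\}$ with $x<y$. The sites strictly between $x$ and $y$ are paired with
one another by arcs. So their number is even, and so is the number of those that
lie in $\Cr$. The links $\{x,x+1\}$ and $\{y-1,y\}$ thus have the same parity
and the same label, which means that one of $h_0$, $h_1$ agrees at $x$ and $y$.
Since $\indic_{\Cr}(x)=\indic_{\Cr}(y)$, the other one agrees as well, by
\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Two sites lying on infinite paths of $G$ lie in infinite clusters of $G_0$ and
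of $G_1$. By Lemma~\ref{lem:unique} they are almost surely connected in both
graphs, and by Lemma~\ref{lem:parity} they lie on the same path. So $\npath\le1$
almost surely. Being invariant under translations, $\npath$ is almost surely
constant by ergodicity.
\end{proof}

\end{document}
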